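# A sharp lower bound on the spectral dimension of a quantum universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the spectral dimension of a spacetime with a minimal length $\ell$ in the presence of both curvature and gauge fields, without expanding in either. On Euclidean de Sitter space of any dimension $d\ge2$, we show that every nonflat gauge field, Abelian or not, strictly raises the spectral dimension at every diffusion time $s$. The bound extends to any compact spacetime immersed in a sphere, with an explicit mean curvature correction, and we determine all cases of equality. It follows from a new monotonicity theorem for heat traces. For the conformally coupled operator on four-dimensional de Sitter space, the spectral dimension exceeds the flat value $4s/(s+\ell^2)$, whatever the radius and the gauge field. Hence it does not fluctuate around 2 at the minimal length: it is always larger than 2.

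---

Several approaches to quantum gravity suggest that the dimension of spacetime depends on the scale at which it is probed. The usual probe is a diffusion process, whose return probability defines a spectral dimension $\mathbb D$. A reduction of $\mathbb D$ at short distances has been found in causal dynamical triangulations, asymptotically safe gravity and noncommutative spacetimes [1–4]. The value $\mathbb D=2$ is of special interest, because Newton's constant is dimensionless in two dimensions. Modesto and Nicolini [5] obtained a closed formula for this reduction by smearing the starting point of the diffusion over a minimal length $\ell$. In flat space they found $\mathbb D=sd/(s+\ell^2)$, so that a four-dimensional universe has $\mathbb D=2$ at diffusion time $s=\ell^2$. For background fields and curvature they gave the leading terms of a heat kernel expansion [6], and argued that $\mathbb D$ then fluctuates around 2. Later studies have treated other minimal length models in flat space [7] and particular curved geometries [8]. They do not control the corrections for a general background.

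Some exact information comes from spectral geometry. The diamagnetic inequality [9] and the Cheng–Li–Yau theorem for minimal submanifolds of spheres [10] bound the heat trace $Z(t)$. They do not bound its logarithmic derivative, which is what determines $\mathbb D$. The best general lower bound on that derivative known to us comes from the commutator sum rules of Harrell and Stubbe [11,12] and of El Soufi, Harrell and Ilias [13]. In the notation introduced below, it reads

$$
-\frac{Z'(t)}{Z(t)}\ \ge\ \frac d{2t}-\frac{d^2}{4}-c. \tag{1}
$$

Sum rules of this kind give eigenvalue inequalities that are saturated at the spectral gaps of the sphere [13], and they have since been developed for homogeneous spaces [14]. However, Eq. (1) is not saturated by the sphere, and for $c=0$ it says nothing once $t>2/d$. Here we replace it by a bound that is attained at every $t$. An analogous statement for flat connections on flat tori follows from an inequality of Regev and Stephens-Davidowitz [15].

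We begin by fixing the diffusion process. Let $M$ be a smooth, compact, connected Euclidean spacetime of dimension $d\ge2$. If $M$ has a boundary, we take it smooth and impose Dirichlet conditions. The diffusing field is a section of a Hermitian bundle of rank $r$, and it evolves with

$$
H=\nabla^*\nabla+V .
$$

Here $\nabla$ is any smooth unitary connection, which need not solve a field equation, and $V$ is a smooth Hermitian potential. The operator of Ref. [5] has $V=\xi_dR$, with $\xi_d=(d-2)/[4(d-1)]$. We write $Z(t)=\mathrm{Tr}\,e^{-tH}$.

To implement the minimal length covariantly, we take the kernel of $e^{-\ell^2H}$ as the initial profile. For free diffusion in flat space this is the Gaussian of Ref. [5]. The return probability is then $P(s)=Z(s+\ell^2)/\mathrm{Vol}(M)$, and

$$
\mathbb D(s)=-2\frac{\partial\ln P}{\partial\ln s}=-2s\,\frac{Z'(s+\ell^2)}{Z(s+\ell^2)}. \tag{2}
$$

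Curvature enters through an isometric immersion $X$ of $M$ into a round sphere of radius $L$ and arbitrary dimension. One always exists, by Nash's theorem and the immersion of Euclidean space in a sphere as a flat torus. We use units with $L=1$. Let $h$ be the trace of the second fundamental form of $M$ in the sphere, and let $c$ be the smallest real number such that

$$
V+c\ \ge\ |h|^2/4\qquad\text{on }M.
$$

We have $h=0$ for Euclidean de Sitter space $S^d$ and its domains. We can also arrange $h=0$ for $S^2\times S^2$, $\mathbb{CP}^2$ and every compact isotropy irreducible space, with a suitable $L$ [16].

The reference system is the free scalar field on $S^d$, with heat trace

$$
Z_0(t)=\sum_{l\ge0}m_l\,e^{-tl(l+d-1)},\qquad m_l=\frac{(2l+d-1)(l+d-2)!}{l!\,(d-1)!}.
$$

We call $\mathbb D_0$ the spectral dimension (2) built from $Z_0$.

Our main result is the following. *For every such $M$, $\nabla$ and $V$, and all $t>0$,*

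$$
\frac{d}{dt}\,\frac{e^{-ct}Z(t)}{Z_0(t)}\ \le\ 0. \tag{3}
$$

*Consequently, for all $s>0$ and $\ell\ge0$,*

$$
\mathbb D(s)\ \ge\ \mathbb D_0(s)-2cs. \tag{4}
$$

*Equality holds at one value of $t$, or of $s$, if and only if $X$ is an isometry onto a great $d$-sphere, the connection is flat and $V$ is a constant multiple of the identity. It then holds at all values.*

Since $Z_0$ itself obeys Eq. (1) with $c=0$, our bound contains the older one. Integrating Eq. (3) from $t=0$ gives

$$
e^{-ct}Z(t)\le r\,Z_0(t)\,\mathrm{Vol}(M)/\mathrm{Vol}(S^d).
$$

This recovers the trace forms of both the diamagnetic inequality on $S^d$ and the Cheng–Li–Yau theorem. For $M=S^d$ and $V=0$, the ratio $Z/(rZ_0)$ is the Wilson loop averaged over Brownian loops of duration $t$. Equation (3) says that this average decreases with $t$ in every gauge field.

The derivation has three steps. We first prove a trace inequality that is an identity on the sphere. We then turn it into a boundary condition for a one-dimensional heat equation. Finally we obtain Eq. (3) from the maximum principle. Throughout, we replace $H$ by $H+c$, so that $c=0$ and $V\ge|h|^2/4$.

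For the first step, let $\psi_n$ be an orthonormal basis of eigensections of $H$, with eigenvalues $\lambda_n\ge0$. Let $X_a$ be the Cartesian components of the immersion, and set

$$
w_{mn}=\sum_a|\langle\psi_m,X_a\psi_n\rangle|^2=w_{nm}\ge0 .
$$

The section $X_a\psi_n$ lies in the domain of $H$, and

$$
(H-\lambda_n)X_a\psi_n=-(\Delta X_a)\psi_n-2\nabla_{\mathrm{grad}X_a}\psi_n .
$$

We have $|X|=1$ and $\Delta X=-dX+h$. Moreover, $X$, $h$ and the tangent space of $M$ are mutually orthogonal. Parseval's identity therefore gives the known sum rules [11–13]

$$
\begin{aligned}
&\sum_m w_{mn}=1,\qquad \sum_m w_{mn}(\lambda_m-\lambda_n)=d,\\
&\sum_m w_{mn}(\lambda_m-\lambda_n)^2=d^2+4\lambda_n-\eta_n,
\end{aligned} \tag{5}
$$

where $\eta_n=\langle\psi_n,(4V-|h|^2)\psi_n\rangle\ge0$. The gauge field has dropped out.

We now depart from the usual argument and measure how far the transitions $n\to m$ are from the selection rule $l\to l\pm1$ of the sphere. Define

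$$
\rho=\frac{d-1}2,\qquad \nu_n=\sqrt{\lambda_n+\rho^2},\qquad \lambda_n^\pm=(\nu_n\pm1)^2-\rho^2=\lambda_n+1\pm2\nu_n ,
$$

and

$$
Q_{mn}=(\lambda_m-\lambda_n^+)(\lambda_m-\lambda_n^-)=(\lambda_m-\lambda_n)^2-2(\lambda_m+\lambda_n)-d(d-2).
$$

Thus $Q_{mn}$ is symmetric, and Eq. (5) gives $\sum_m w_{mn}Q_{mn}=-\eta_n$.

Take $F(\lambda)=e^{-t\lambda}$ and denote divided differences by square brackets. Their recursive definition gives

$$
Q_{mn}F[\lambda_m,\lambda_m,\lambda_n^+,\lambda_n^-]=F'(\lambda_m)-F[\lambda_m,\lambda_n^+]-F[\lambda_m,\lambda_n^-]+F[\lambda_n^+,\lambda_n^-].
$$

Multiplying once more by $Q_{mn}$, we find

$$
\begin{aligned}
Q_{mn}^2F[\lambda_m,\lambda_m,\lambda_n^+,\lambda_n^-]={}&Q_{mn}F'(\lambda_m)-2(\lambda_m-\lambda_n-1)F(\lambda_m)\\
&+Q_{mn}F[\lambda_n^+,\lambda_n^-]+(\lambda_m-\lambda_n^-)F(\lambda_n^+)+(\lambda_m-\lambda_n^+)F(\lambda_n^-).
\end{aligned}
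$$

We multiply by $w_{mn}$ and sum over both indices. All five sums on the right converge absolutely, by Eq. (5) and Weyl's law. In the first two we sum over $n$ first, and in the last three over $m$ first. With

$$
T(t)=\sum_n\Big[(\nu_n-\rho)F(\lambda_n^-)-(\nu_n+\rho)F(\lambda_n^+)-(d+1)F(\lambda_n)\Big],
$$

the result is

$$
2T=-\sum_{m,n}w_{mn}Q_{mn}^2F[\lambda_m,\lambda_m,\lambda_n^+,\lambda_n^-]-\sum_n\eta_n\big(F'(\lambda_n)+F[\lambda_n^+,\lambda_n^-]\big).
$$

Since $F'<0$ and $F'''<0$, the first and third divided differences of $F$ are negative. Hence

$$
T(t)\ge0\qquad\text{for all }t>0. \tag{6}
$$

The sign of $F'''$ is also what drives the argument of Ref. [12]. The gain here is that the remainder contains $Q_{mn}^2$, which vanishes on every allowed transition of the free sphere.

Equation (6) involves the shifted eigenvalues $\lambda_n^\pm$, so it is not yet a statement about $Z'/Z$. In the second step we turn these shifts into translations of an auxiliary coordinate $y$. Put

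$$
\sigma=1/t,\qquad \Gamma(y)=\sigma^{-1/2}e^{-y^2/4\sigma}.
$$

For any real measure $\mu$ on $\nu\ge\frac12$ whose total variation grows at most polynomially, define

$$
\begin{aligned}
Z_\mu(t)&=\int e^{-t(\nu^2-\rho^2)}\,d\mu,\\
\varphi(\sigma,y)&=\int\frac{\Gamma(y-2\nu)-\Gamma(y+2\nu)}{2\nu}\,d\mu
=\sqrt t\,e^{-ty^2/4}\int e^{-t\nu^2}\,\frac{\sinh\nu ty}{\nu}\,d\mu .
\end{aligned}
$$

The function $\varphi$ is odd in $y$ and solves $\varphi_\sigma=\varphi_{yy}$. Its slope at the origin is $\varphi_y(\sigma,0)=t^{3/2}e^{-\rho^2t}Z_\mu(t)$. A second solution of the same heat equation is

$$
E=\sigma\varphi_y+\Big(\frac y2-\rho\Big)\varphi=\int\frac{(\nu-\rho)\Gamma(y-2\nu)+(\nu+\rho)\Gamma(y+2\nu)}{2\nu}\,d\mu .
$$

Let $B(\sigma)=E_y(\sigma,1)$, $\kappa=(d-2)/2$ and $G(x)=xe^{-tx^2}$. The two forms of $E$ give

$$
\begin{aligned}
B&=\Big(\sigma\varphi_\sigma-\kappa\varphi_y+\tfrac12\varphi\Big)\Big|_{y=1}\\
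&=\frac{t^{3/2}}2\int\Big[(\nu-\rho)G(\nu-\tfrac12)-(\nu+\rho)G(\nu+\tfrac12)\Big]\frac{d\mu}\nu .
\end{aligned} \tag{7}
$$

For the free sphere, $\mu$ has mass $m_l$ at $\nu=l+\rho$. We denote the corresponding functions by $\varphi_0$ and $B_0$. Because

$$
\frac{m_l\,(l+2\rho)}{l+\rho}=\frac{m_{l+1}\,(l+1)}{l+1+\rho},
$$

the sum in Eq. (7) telescopes, and $B_0=0$.

We claim that $B\ge0$ when $\mu$ is the counting measure of the $\nu_n$. To see this, consider

$$
\Xi(\sigma,y)=E(\sigma,1+y)-E(\sigma,1-y),\qquad 0\le y\le1.
$$

It solves the heat equation and vanishes at $y=0$. Using $\Gamma'(y)=-ty\,\Gamma(y)/2$ and $\Gamma(2\pm2\nu)=\sqrt t\,e^{-t(\nu\pm1)^2}$, we find at $y=1$

$$
\Xi_y+t\,\Xi=\big(E_y+tE\big)\big|_{y=2}+\big(E_y-tE\big)\big|_{y=0}=\tfrac12t^{3/2}e^{-\rho^2t}\,T(t)\ \ge\ 0. \tag{8}
$$

Since $\nu_n\ge\rho\ge\frac12$, the terms of $\Xi$ proportional to $\nu_n-\rho$ are nonnegative. The remaining terms add up to at least $-\sqrt t\sum_ne^{-t\nu_n^2}$, which tends to zero as $\sigma\to0$. Thus, given $\varepsilon>0$, we have $\Xi>-\varepsilon$ for all small $\sigma$.

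Suppose that $\Xi$ later dropped below $-\varepsilon$. By the maximum principle [17], its minimum up to that time would be attained on the side $y=1$. There we would have $\Xi<0$ and $\Xi_y\le0$, contradicting Eq. (8). Therefore $\Xi\ge0$ everywhere, and

$$
B=\tfrac12\,\Xi_y(\sigma,0)\ge0 .
$$

The third step is a comparison principle. We state it for general $\mu$, because we shall use it twice. Since $\varphi_0/y$ is smooth and positive, the ratio $v=\varphi/\varphi_0$ is smooth and even in $y$, with $v(\sigma,0)=Z_\mu/Z_0$.

*Suppose that*

$$
B\ge0\ \text{ for all }\sigma>0,\qquad\qquad \liminf_{\sigma\to0}\ \min_{0\le y\le1}v_y\ \ge\ 0. \tag{9}
$$

*Then either $Z_\mu/Z_0$ is constant, or its derivative is strictly negative at every $t>0$.*

To prove this, put $b=\partial_y\ln\varphi_0$, so that $v_\sigma=v_{yy}+2bv_y$. From $B_0=0$ and Eq. (7), we have $B=\varphi_0(\sigma v_\sigma-\kappa v_y)$ at $y=1$. Hence $W=v_y$ vanishes at $y=0$ and satisfies

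$$
\begin{aligned}
\mathcal LW&\equiv W_\sigma-W_{yy}-2bW_y-2b_yW=0&&(0<y<1),\\
\mathcal RW&\equiv W_y+(2b-\kappa t)W\ge0&&(y=1).
\end{aligned} \tag{10}
$$

We want to show that $W\ge0$, and for this we need the behavior of $b$ at small $\sigma$. Introduce

$$
f_\nu(y)=\frac{\rho\sinh\nu ty}{\nu\sinh\rho ty},\qquad f_\nu(0)=1.
$$

The derivative of $x\coth x$ lies between 0 and 1 for $x\ge0$. It follows that $f_\nu$ is nonincreasing on $[0,1]$ for $\nu\le\rho$, while for $\nu\ge\rho$

$$
0\le\partial_y\ln f_\nu\le(\nu-\rho)t,\qquad e^{-t(\nu^2-\rho^2)}f_\nu\le e^{-t(\nu-\rho)(\nu+\rho-1)}. \tag{11}
$$

Also $|\partial_y^2\ln f_\nu|\le(\nu t)^2$ for $\nu\ge\rho$, because the second derivative of $\ln(\sinh x/x)$ lies between 0 and $1/3$.

Separating the mode $l=0$, we can write

$$
\varphi_0=\sqrt t\,e^{-t(\rho^2+y^2/4)}\,\frac{\sinh\rho ty}\rho\,(1+\delta),\qquad
v=\frac1{1+\delta}\int e^{-t(\nu^2-\rho^2)}f_\nu\,d\mu, \tag{12}
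$$

with $\delta=\sum_{l\ge1}m_le^{-tl(l+d-1)}f_{l+\rho}$. By the bounds just given, $\delta$, $\delta_y$ and $\delta_{yy}$ are $O(t^2e^{-(d-1)t})$ as $t\to\infty$, uniformly on $[0,1]$. Thus $b=\rho t\coth(\rho ty)-ty/2+o(1)$, and

$$
yb\le1+\rho t+o(1),\qquad b_y\le-\frac t2+o(1),\qquad 2b\big|_{y=1}-\kappa t\ge\kappa t+o(1).
$$

The function $\omega=1+y^2/(8\rho)$ therefore has $\mathcal L\omega\ge t/2-O(1)>0$ and $\mathcal R\omega>0$ on some interval $0<\sigma\le\sigma_0$.

Fix $\varepsilon>0$. By Eq. (9), $W+\varepsilon\omega$ is positive for very small $\sigma$, and it is always positive at $y=0$. At a first zero in the interior we would have $\mathcal L(W+\varepsilon\omega)\le0$. At a first zero on $y=1$ we would have $\mathcal R(W+\varepsilon\omega)\le0$. Both are impossible by Eq. (10). Letting $\varepsilon\to0$ gives $W\ge0$ for $\sigma\le\sigma_0$.

On any later interval $[\sigma_0,\sigma_1]$, the function $b-1/y$ is smooth, so $yb$ is bounded and $b_y$ is bounded above. We repeat the argument with $\omega=e^{A\sigma+A'y^2}$, choosing $A'$ so large that $\mathcal R\omega>0$, and then $A$ so large that $\mathcal L\omega>0$. Hence $W\ge0$ everywhere.

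Now write $W=yU$, with $U\ge0$ smooth and even. Since $b=1/y+O(y)$, the equation for $v$ gives $v_\sigma(\sigma,0)=3U(\sigma,0)$, that is,

$$
\frac d{dt}\frac{Z_\mu}{Z_0}=-\frac{3}{t^2}\,U(\sigma,0)\le0 .
$$

For strictness, note that

$$
U_\sigma=U_{yy}+\Big(\frac2y+2b\Big)U_y+2\Big(b_y+\frac by\Big)U .
$$

The drift is $4/y$ plus a smooth odd function, and the last coefficient is smooth and even. So $U$ is a radial solution of a regular parabolic equation in the unit ball of $\mathbb R^5$. If $U$ vanishes at the center at one time, the strong maximum principle [17] makes it vanish at all earlier $\sigma$. Then $Z_\mu/Z_0$ is constant for large $t$, and by analyticity for all $t$. This proves the comparison principle.

We now apply it to the spectrum of $H$. The first condition in Eq. (9) was established in the second step. For the second condition, all $\nu_n$ are at least $\rho$. By Eq. (11), the integral in Eq. (12) is then nondecreasing in $y$, and it stays bounded as $t\to\infty$. Since $\delta\ge0$ and $\delta_y\to0$, we get $v_y\ge-o(1)$. This proves Eq. (3), and Eq. (4) follows on setting $t=s+\ell^2$.

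It remains to identify the cases of equality. If equality holds once, then $Z=CZ_0$ for a constant $C>0$, so $H$ has exactly $C$ zero modes. Because $V\ge|h|^2/4$, each zero mode is covariantly constant and annihilated by $V$. In particular it vanishes nowhere. Hence $M$ has no boundary, $h=0$ and $C\le r$.

The limit $t\to0$ gives $C=r\,\mathrm{Vol}(M)/\mathrm{Vol}(S^d)$. On the other hand, Eq. (3) applies to the scalar Laplacian of $M$, and comparing $t\to0$ with $t\to\infty$ gives $\mathrm{Vol}(M)\ge\mathrm{Vol}(S^d)$. Therefore $C=r$. The bundle then has a covariantly constant frame, $V=0$, and $M$ has the scalar spectrum of $S^d$.

The $X_a$ are eigenfunctions with eigenvalue $d$, whose multiplicity is $d+1$. So $X$ maps $M$ into a great $d$-sphere. It is a Riemannian covering of that sphere, and hence an isometry. The converse is immediate, since a flat connection on $S^d$ is trivial for $d\ge2$.

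We can now return to the physical question raised in Ref. [5]. Take four-dimensional de Sitter space and the conformally coupled operator used there, in an arbitrary gauge field. Then $h=0$, $V=R/6=2$ and $c=-2$, so Eq. (3) reads

$$
-Z'/Z\ \ge\ 2-Z_0'/Z_0. \tag{13}
$$

To compare the right side with flat space, we use the comparison principle a second time. Here $\rho=3/2$. Consider the measure

$$
d\mu_*=2\nu\big(\nu^2-\tfrac14\big)\,d\nu\quad\text{on }\nu\ge\tfrac12,\qquad Z_{\mu_*}(t)=\frac{e^{2t}}{t^2}.
$$

In the two terms of Eq. (7) we substitute $x=\nu-\frac12$ and $x=\nu+\frac12$, respectively. Both integrands become $x(x^2-1)G(x)$, on the ranges $x\ge0$ and $x\ge1$. Therefore

$$
B_*=t^{3/2}\int_0^1x(x^2-1)\,G(x)\,dx<0 .
$$

Let $I$ be the integral in Eq. (12) for $\mu_*$. As $t\to\infty$ we have $I=O(e^{2t})$. The range $\nu\le\rho$ contributes nonpositively to $I_y$, so Eq. (11) gives

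$$
I_y\le\int_\rho^\infty t(\nu-\rho)\,e^{-2t(\nu-\rho)}\,d\mu_*=O(1/t).
$$

Since $\delta_y=O(t^2e^{-3t})$, it follows that $\partial_y[I/(1+\delta)]\le o(1)$. Thus $-\mu_*$ satisfies both conditions in Eq. (9). The ratio $Z_{\mu_*}/Z_0$ is not constant, so its derivative is strictly positive. This means that $-Z_0'/Z_0>2/t-2$, and Eq. (13) gives $-Z'/Z>2/t$.

Restoring the radius, we conclude that *for conformally coupled diffusion on four-dimensional de Sitter space, with any radius $L$ and any gauge field,*

$$
\mathbb D(s)>\frac{4s}{s+\ell^2}\qquad\text{for all }s>0. \tag{14}
$$

The bound is optimal, because it is approached as $L\to\infty$ with no gauge field. By contrast, Eq. (1) gives only $\mathbb D\ge4s/(s+\ell^2)-4s/L^2$.

For $\ell>0$, the spectral dimension starts from zero at $s=0$ and exceeds 2 for every $s\ge\ell^2$. The value 2 is therefore always reached, but only strictly below the minimal length.

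These conclusions also hold for the other natural way of implementing $\ell$. When the background field series of Refs. [5,6] is integrated over a closed space, its smearing operator drops out. Resumming the series then suggests the definition

$$
P(s)\propto\Big(\frac{s}{s+\ell^2}\Big)^{d/2}Z(s),\qquad\text{so that}\qquad \mathbb D=-2s\,\frac{Z'(s)}{Z(s)}-\frac{d\,\ell^2}{s+\ell^2}.
$$

If $\mathbb D_0$ is defined in the same way, Eqs. (4) and (14) hold unchanged, since our bounds on $Z'/Z$ are valid at every time.

To summarize, we have replaced the truncated background corrections to the spectral dimension by an exact inequality, valid for arbitrary gauge fields and at all scales. On de Sitter space the effect of a gauge field has a definite sign, and in four dimensions with conformal coupling the flat space formula is a strict lower bound. No upper bound can be independent of the field, since on $S^2$ the lowest eigenvalue grows without limit with the monopole charge. We have assumed a constant minimal length and a compact spacetime, and away from the sphere our bound depends on the chosen immersion. Whether the same monotonicity holds on anti-de Sitter space, or pointwise as a position dependent minimal length would require, remains open.

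---

[1] J. Ambjørn, J. Jurkiewicz and R. Loll, Phys. Rev. Lett. **95**, 171301 (2005).

[2] O. Lauscher and M. Reuter, JHEP **10**, 050 (2005).

[3] D. Benedetti, Phys. Rev. Lett. **102**, 111303 (2009).

[4] S. Carlip, Class. Quantum Grav. **34**, 193001 (2017).

[5] L. Modesto and P. Nicolini, Phys. Rev. D **81**, 104040 (2010), arXiv:0912.0220.

[6] E. Spallucci, A. Smailagic and P. Nicolini, Phys. Rev. D **73**, 084004 (2006).

[7] V. Mondal, arXiv:2112.01429.

[8] G. Calcagni, D. Oriti and J. Thürigen, arXiv:1311.3340; M. Eckstein and T. Trześniewski, arXiv:2005.14210.

[9] B. Simon, Phys. Rev. Lett. **36**, 1083 (1976); H. Hess, R. Schrader and D. A. Uhlenbrock, Duke Math. J. **44**, 893 (1977).

[10] S.-Y. Cheng, P. Li and S.-T. Yau, Amer. J. Math. **106**, 1033 (1984). For a recent application see P. Wang and Z. Xie, arXiv:2610.28317.

[11] E. M. Harrell and J. Stubbe, Trans. Amer. Math. Soc. **349**, 1797 (1997).

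[12] E. M. Harrell and J. Stubbe, arXiv:0808.1133 and arXiv:0903.0563.

[13] A. El Soufi, E. M. Harrell and S. Ilias, arXiv:0706.0910.

[14] D. Buoso, P. Luzzini, L. Provenzano and J. Stubbe, arXiv:2205.14537; L. Provenzano and J. Stubbe, arXiv:2503.02716.

[15] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

[16] T. Takahashi, J. Math. Soc. Japan **18**, 380 (1966).

[17] M. H. Protter and H. F. Weinberger, *Maximum Principles in Differential Equations* (Prentice-Hall, 1967), Chap. 3.
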